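\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{tikz-cd}
\usepackage[colorlinks=true,linktocpage,citecolor=gray,linkcolor=blue]{hyperref}

\newcommand{\V}{\mathbf{V}}
\newcommand{\C}{\mathcal{C}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\Cat}{\mathsf{Cat}}
\newcommand{\Catv}{\V\textsf{-}\Cat}
\newcommand{\OpFib}{\mathsf{opFib}}
\newcommand{\Fun}{\mathsf{Fun}^{\mathsf{ps}}}
\newcommand{\Gr}{\mathit{Gr}}
\newcommand{\To}{\Rightarrow}

\theoremstyle{definition}
\newtheorem{defi}{Definition}[section]
\newtheorem{rem}[defi]{Remark}
\theoremstyle{plain}
\newtheorem{thm}[defi]{Theorem}
\newtheorem*{thm*}{Theorem}
\newtheorem{lem}[defi]{Lemma}
\newtheorem{prop}[defi]{Proposition}

\begin{document}

\title{The Enriched Grothendieck Correspondence\\ via Normal Forms}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
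We give a short, self-contained proof of Beardsley and Wong's $2$-equivalence between opfibrations over the free $\V$-category on a category $B$ and pseudofunctors from $B$ to $\V$-categories, under their hypotheses on $\V$.
Arrows in an opfibration have a normal form governed by three relations.
The images of these relations in a second opfibration are exactly the three axioms for a pseudonatural transformation.
As a result, the Grothendieck construction and its inverse need to be built only on objects, and the rest of the equivalence follows formally.
\end{abstract}

\tableofcontents

\section{Introduction}

Grothendieck \cite{sga1} observed that a family of categories varying over a category $B$ can be recorded either as a pseudofunctor on $B$ or as a single category lying over $B$.
In covariant form, this is an equivalence
\[
	\OpFib(B) \simeq \Fun(B,\Cat).
\]
Beardsley and Wong \cite{bw} extended it to enriched categories.
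We give a new proof of their main result, which appears below as Theorem \ref{thm:main}:

\begin{thm*}[Beardsley--Wong]
	If the monoidal category $\V$ has the properties listed in \S\ref{sec:V}, then for every category $B$ there is a $2$-equivalence
	\[
		\OpFib(B_\V) \simeq \Fun(B,\Catv),
	\]
	where $B_\V$ is the free $\V$-category on $B$.
\end{thm*}

The idea is as follows.
In an opfibration, an arrow over $f$ is uniquely a chosen lift $\chi_f$ followed by an arrow in a fiber.
Composites and identities are put into this form by the relations
\[
	\chi_f\,u = F_f(u)\,\chi_f, \qquad \chi_g\,\chi_f = \theta\,\chi_{gf}, \qquad 1 = \xi\,\chi_1,
\]
whose coefficients form a pseudofunctor $F$. We say that $F$ \emph{presents} the opfibration.
A functor to a second presented opfibration is then an assignment on generators that respects the relations.
Written in normal form, these three conditions are the three axioms for a transformation.

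In \S\ref{sec:prelim} we fix hypotheses and notation, including a way of computing with enriched arrows that is justified in Appendix \ref{sec:app}.
In \S\ref{sec:opfib} we show that every opfibration $\cE$ is presented by a pseudofunctor $I\cE$.
In \S\ref{sec:gr} we show that every pseudofunctor $F$ presents an opfibration $\Gr F$.
In \S\ref{sec:corr} we compare hom-categories and deduce the theorem.
The only outside results used are the Yoneda lemma, the pasting of pullbacks, and coherence for monoidal categories.
In particular, we do not assume the unenriched correspondence.

\subsection{Motivation and relation to other work}

The proof in \cite{bw} defines each of $I$ and $\Gr$ separately on objects, $1$-cells and $2$-cells.
It then obtains $\Gr \circ I \cong 1$ from a base change lemma and $1 \cong I \circ \Gr$ from a diagram chase, and checks the $2$-naturality of each.
Several coherence verifications are left to the reader.
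Here everything beyond the two constructions on objects is replaced by Proposition \ref{prop:hom}.
That proposition applies to \emph{any} choice of presentations, so the unit and counit are just the cells corresponding to identities, and their invertibility and $2$-naturality require no calculation.

A second route, suggested by a referee, is outlined in \cite[\S 1.1]{bw}.
One first identifies opfibrations over $B_\V$ with opfibered $B$-parametrized $\V$-categories.
One then invokes a correspondence for the latter, which \cite{bw} traces to the theory of two-sided enrichment of Kelly, Labella, Schmitt and Street \cite[\S 7.6]{klss}, with a graded analogue in Lowen \cite[\S 2.4]{lowen}.
We share with that route, and with \cite{bw} itself, the splitting of hom-objects over the arrows of $B$.
We need neither the intermediate $2$-category nor the correspondence theorem for it.
For a description of fibrations over more general enriched bases, see Fujii and Lack \cite{fl}.

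The ingredients of our argument are known.
The formulas for $I\cE$ and $\Gr F$ are Grothendieck's, as enriched in \cite{tamaki,bw}.
The description of functors out of $\Gr F$ by generators and relations is its lax colimit property, due to Gray \cite{gray}; see also Thomason \cite{thomason} and, in the enriched case, Tamaki \cite{tamaki}.
Asashiba and Kimura \cite{ak} use such relations and normal forms for strict diagrams of linear categories.
Proving the unenriched correspondence by comparing hom-categories is the strategy of Johnson and Yau \cite[Chapter 10]{jy}.
Our notation for arrows comes from Wood's graded categories \cite{wood,lw}.
What we contribute is the reduction of the enriched theorem to one use of the normal form, with the verifications written out.

\section{Preliminaries}\label{sec:prelim}

Fix a locally small monoidal category $(\V,\otimes,\one)$, not necessarily symmetric or closed, and a category $B$.
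Both $B$ and all $\V$-categories are small, and $\Catv$ is the $2$-category of $\V$-categories.

\subsection{Properties of $\V$}\label{sec:V}

Write $S\cdot\one$ for the coproduct of copies of $\one$ indexed by a set $S$.
We make the four assumptions of \cite[\S 4.1]{bw}.
\begin{enumerate}
	\item[(A1)] Coproducts exist, and $\otimes$ preserves them in each variable.
	\item[(A2)] Pullbacks exist, and $\V$ is extensive. That is:
	(i) for any maps $Y_s \to X_s$, the pullback of $\coprod Y_s \to \coprod X_s$ along the injection of $X_s$ is $Y_s$;
	(ii) for any maps $X_s \to Z \leftarrow Y$, the canonical map $\coprod (Y\times_Z X_s) \to Y\times_Z \coprod X_s$ is invertible.
	\item[(A3)] The unit $\one$ is terminal.
	\item[(A4)] The canonical map $S \to \V(\one, S\cdot\one)$ is a bijection for every set $S$.
\end{enumerate}
Given $Y \to S\cdot\one$, let $Y_s$ be its pullback along the $s$-th injection.
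That injection is monic by (A3), so $Y_s$ is a subobject of $Y$. By (A2)(ii),
\begin{equation}\label{eq:split}
	Y \cong \coprod_{s\in S} Y_s .
\end{equation}

\subsection{Arrows and free $\V$-categories}

An \textbf{arrow} $u\colon x \to y$ of a $\V$-category $\C$ is a morphism $u \colon X \to \C(x,y)$ in $\V$, for any object $X$, called its \emph{shape}.
It is \textbf{ordinary} if $X = \one$.
Arrows $u \colon x \to y$ and $v\colon y \to z$ of shapes $X$ and $Y$ have the composite
\[
	vu \colon Y\otimes X \xrightarrow{\;v\otimes u\;} \C(y,z)\otimes\C(x,y) \longrightarrow \C(x,z).
\]
In this notation, the axioms for $\V$-categories, $\V$-functors and $\V$-natural transformations are the usual unenriched equations.
Every formula below denotes a morphism of $\V$, as explained in Appendix \ref{sec:app}.
From now on, functors and natural transformations between $\V$-categories are understood to be enriched.

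The free $\V$-category $B_\V$ has the objects of $B$, hom-objects $B_\V(b,c) = B(b,c)\cdot\one$, and composition induced from $B$.
By (A4), its ordinary arrows are exactly the arrows of $B$.

\subsection{Pseudofunctors, transformations, modifications}

Throughout, $b \xrightarrow{f} c \xrightarrow{g} d \xrightarrow{h} e$ are arrows of $B$.
We omit the object at which a component is taken, since the types determine it.

A \emph{pseudofunctor} $F \colon B \to \Catv$ consists of $\V$-categories $F_b$, functors $F_f \colon F_b \to F_c$, and natural isomorphisms $\theta_{g,f} \colon F_{gf} \To F_gF_f$ and $\xi \colon F_{1_b} \To 1$, such that
\begin{gather}
	\theta_{h,g}\,\theta_{hg,f} = F_h(\theta_{g,f})\,\theta_{h,gf}, \tag{P1}\label{P1}\\
	\xi\,\theta_{1_c,f} = 1 = F_f(\xi)\,\theta_{f,1_b}. \tag{P2}\label{P2}
\end{gather}

Let $G$ be another pseudofunctor, with constraints $\theta'$ and $\xi'$.
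A (pseudonatural) \emph{transformation} $\alpha\colon F \To G$ consists of functors $\alpha_b \colon F_b \to G_b$ and invertible ordinary arrows $\alpha_f \colon G_f\alpha_b x \to \alpha_c F_f x$ for $x \in F_b$, such that
\begin{align}
	\alpha_f\,G_f(\alpha_b u) &= \alpha_c(F_f u)\,\alpha_f \qquad\text{for all arrows $u$ of $F_b$}, \tag{T1}\label{T1}\\
	\alpha_g\,G_g(\alpha_f)\,\theta'_{g,f} &= \alpha_d(\theta_{g,f})\,\alpha_{gf}, \tag{T2}\label{T2}\\
	\xi' &= \alpha_b(\xi)\,\alpha_{1_b}. \tag{T3}\label{T3}
\end{align}
Transformations compose by $(\beta\alpha)_b = \beta_b\alpha_b$ and $(\beta\alpha)_f = \beta_c(\alpha_f)\,\beta_f$.

A \emph{modification} between transformations $\alpha,\beta\colon F \To G$ consists of natural transformations $\Gamma_b \colon \alpha_b \To \beta_b$ such that
\begin{equation}
	\Gamma_c\,\alpha_f = \beta_f\,G_f(\Gamma_b). \tag{M}\label{M}
\end{equation}
Modifications are composed and whiskered componentwise.
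This defines the $2$-category $\Fun(B,\Catv)$.

\section{Opfibrations and the Inverse Grothendieck Construction}\label{sec:opfib}

\subsection{Fibers and opcartesian arrows}

Let $p \colon \cE \to B_\V$ be a functor.
For $f \colon px \to py$ in $B$, let $\cE_f(x,y)$ be the pullback of $\cE(x,y) \to B_\V(px,py)$ along the injection $f$.
An arrow lies \textbf{over $f$} if it factors through $\cE_f(x,y)$, and is \textbf{vertical} if it lies over an identity.
Since $p$ is a functor, identities are vertical, and a composite of arrows over $f$ and $g$ lies over $gf$.
The objects over $b$ and the vertical arrows between them form the \textbf{fiber} $\cE_b$.
By (A4), each ordinary arrow lies over exactly one $f$.

By \eqref{eq:split} we have $\cE(x,y) \cong \coprod_f \cE_f(x,y)$.
Together with (A1), this lets us define and compare maps out of hom-objects, or tensor products of them, using only arrows that lie over arrows of $B$.
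We do so without further comment.

\begin{defi}[\cite{bw}]
	An ordinary arrow $\chi\colon x \to y$ over $f\colon b \to c$ is \textbf{opcartesian} if
	\[
		\begin{tikzcd}[column sep=large]
			\cE(y,z) \ar[r,"-\circ\chi"] \ar[d,"p"'] & \cE(x,z) \ar[d,"p"] \\
			B_\V(c,pz) \ar[r,"-\circ f"] & B_\V(b,pz)
		\end{tikzcd}
	\]
	is a pullback for every $z$.
	An \textbf{opfibration} is a functor $p\colon\cE \to B_\V$ with a chosen opcartesian arrow $x \to f_!x$ over $f$, for each $x \in \cE$ and each $f$ with domain $px$.

	The $1$-cells of the $2$-category $\OpFib(B_\V)$ are the \textbf{opfibered} functors, namely those over $B_\V$ that preserve opcartesian arrows.
	Its $2$-cells are the natural transformations over $B_\V$, namely those with vertical components.
\end{defi}

\begin{lem}\label{lem:opcart}
	Let $\chi \colon x \to y$ be an ordinary arrow over $f\colon b \to c$.
	\begin{enumerate}
		\item[(a)] $\chi$ is opcartesian if and only if $-\circ\chi \colon \cE_g(y,z) \to \cE_{gf}(x,z)$ is invertible for all $z$ and all $g\colon c \to pz$.
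		\item[(b)] If $\chi$ is opcartesian and $\psi$ is an ordinary arrow out of $y$, then $\psi\chi$ is opcartesian if and only if $\psi$ is.
		\item[(c)] If $\chi$ is vertical, it is opcartesian if and only if it is invertible in its fiber.
	\end{enumerate}
\end{lem}
\begin{proof}
	Let $m \colon \cE(y,z) \to Q$ be the comparison map to the pullback in the square above. It is a map over $B_\V(c,pz)$.
	Pasting pullbacks gives $Q_g = \cE_{gf}(x,z)$, and the pullback $m_g$ of $m$ along the injection $g$ is the map in (a).
	If $m$ is invertible, so is each $m_g$. The converse holds because $m = \coprod_g m_g$ by \eqref{eq:split}.

	Part (b) follows from (a) by two-out-of-three for isomorphisms.
	In (c), an invertible $\chi$ clearly satisfies (a).
	Conversely, (a) with $g = 1_c$ makes $\chi$ invertible, by the Yoneda lemma in the category of ordinary arrows of the fiber.
\end{proof}

\subsection{Presentations}

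\begin{defi}
	A \textbf{presentation} of $p \colon \cE \to B_\V$ by a pseudofunctor $F$ consists of isomorphisms of $\V$-categories $F_b \cong \cE_b$, which we suppress, and opcartesian arrows $\chi_f \colon x \to F_f x$ over $f$ for $x \in F_b$, such that
	\begin{equation}
		\chi_f\,u = F_f(u)\,\chi_f, \qquad
		\chi_g\,\chi_f = \theta_{g,f}\,\chi_{gf}, \qquad
		1 = \xi\,\chi_{1_b},
		\tag{R}\label{R}
	\end{equation}
	where $u$ ranges over the arrows of $F_b$.
\end{defi}

For any choice of opcartesian arrows $\chi_f$, Lemma \ref{lem:opcart} gives the following \textbf{normal form}.
\begin{enumerate}
	\item[(N)] Every arrow over $f$ equals $u\chi_f$ for a unique vertical arrow $u$ of the same shape. An ordinary arrow $u\chi_f$ is opcartesian if and only if $u$ is invertible.
\end{enumerate}
Given a presentation, the first two relations in \eqref{R} compute the normal form of a composite:
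\begin{equation}\label{eq:product}
	(v\chi_g)(u\chi_f) = v\,F_g(u)\,\theta_{g,f}\,\chi_{gf}.
\end{equation}

\subsection{The pseudofunctor $I\cE$}

\begin{prop}\label{prop:I}
	Every opfibration $\cE \to B_\V$ has a canonical presentation by a pseudofunctor $I\cE$.
\end{prop}
\begin{proof}
	Put $F_b = \cE_b$ and $F_f x = f_!x$, and let $\chi_f$ be the chosen lifts.
	By (N), the relations \eqref{R} \emph{define} vertical arrows $F_f(u)$, $\theta_{g,f}$ and $\xi$.
	Explicitly, $F_f$ acts on hom-objects by $\chi_f \circ -$ followed by the inverse of $-\circ\chi_f$.
	The arrows $\chi_g\chi_f$ and $1$ are opcartesian by Lemma \ref{lem:opcart}, so $\theta$ and $\xi$ are invertible by (N).

	Each axiom for $F$ is an equation between vertical arrows, so by (N) it may be checked after precomposing with a lift.
	The relations \eqref{R} then reduce both sides to the same arrow:
	\[
		\renewcommand{\arraystretch}{1.25}
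		\begin{array}{l|l|l}
			\text{axiom} & \text{precompose with} & \text{both sides become}\\ \hline
			F_f(1) = 1 & \chi_f & \chi_f\\
			F_f(vu) = F_f(v)\,F_f(u) & \chi_f & \chi_f\,v\,u\\
			\theta_{g,f}\,F_{gf}(u) = F_gF_f(u)\,\theta_{g,f} & \chi_{gf} & \chi_g\,\chi_f\,u\\
			\xi\,F_{1_b}(u) = u\,\xi & \chi_{1_b} & u\\
			\eqref{P1} & \chi_{hgf} & \chi_h\,\chi_g\,\chi_f\\
			\eqref{P2} & \chi_f & \chi_f
		\end{array}
	\]
	So $I\cE := F$ is a pseudofunctor, and it presents $\cE$ by construction.
\end{proof}

\section{The Grothendieck Construction}\label{sec:gr}

We now start from $F$ and use \eqref{eq:product} as the definition of composition.

\begin{prop}\label{prop:Gr}
	Every pseudofunctor $F\colon B \to \Catv$ canonically presents an opfibration $\Gr F \to B_\V$.
\end{prop}
\begin{proof}
	The objects of $\Gr F$ are the pairs $(x,b)$ with $x \in F_b$, and
	\[
		\Gr F\big((x,b),(y,c)\big) := \coprod_{f\colon b \to c} F_c(F_fx,y).
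	\]
	Write $[u]_f$ for an arrow $u\colon F_f x \to y$ followed by the $f$-th injection.
	Using (A1), define composition by
	\[
		[v]_g\,[u]_f := [\,v\,F_g(u)\,\theta_{g,f}\,]_{gf}.
	\]
	It is associative, by naturality of $\theta$ and \eqref{P1}:
	\begin{align*}
		([w]_h[v]_g)[u]_f
		&= [\,w\,F_h(v)\,\theta_{h,g}\,F_{hg}(u)\,\theta_{hg,f}\,]_{hgf}\\
		&= [\,w\,F_h(v)\,F_hF_g(u)\,F_h(\theta_{g,f})\,\theta_{h,gf}\,]_{hgf}
		= [w]_h([v]_g[u]_f).
	\end{align*}
	For an arrow $u$ of $F_b$, put $\bar u := [u\xi]_{1_b}$. Naturality of $\xi$ and \eqref{P2} give
	\begin{equation}\label{eq:bar}
	\begin{aligned}
		\bar v\,[u]_f &= [\,v\,\xi\,F_{1_c}(u)\,\theta_{1_c,f}\,]_f = [vu]_f,\\
		[v]_f\,\bar u &= [\,v\,F_f(u)\,F_f(\xi)\,\theta_{f,1_b}\,]_f = [v\,F_f(u)]_f.
	\end{aligned}
	\end{equation}
	Hence the arrows $\bar 1$ are identities, so $\Gr F$ is a $\V$-category, and $u \mapsto \bar u$ is a functor $F_b \to \Gr F$.

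	Let $p(x,b) = b$, and on hom-objects let $p$ be the coproduct of the unique maps $F_c(F_fx,y) \to \one$.
	This is a functor to $B_\V$, since identities have index $1_b$ and indices compose.
	By (A2)(i), the arrows over $f$ are exactly the $[u]_f$.
	As $\xi$ is invertible, $u \mapsto \bar u$ is therefore an isomorphism from $F_b$ to the fiber over $b$.

	Choose the lifts $\chi_f := [1]_f \colon (x,b) \to (F_fx,c)$.
	Since $[v]_g\chi_f = [v\theta_{g,f}]_{gf}$ and $\theta$ is invertible, they are opcartesian by Lemma \ref{lem:opcart}(a).
	Finally, \eqref{eq:bar} yields the relations \eqref{R}:
	\begin{gather*}
		\chi_f\,\bar u = [F_f u]_f = \overline{F_f u}\,\chi_f, \qquad
		\chi_g\,\chi_f = [\theta_{g,f}]_{gf} = \overline{\theta_{g,f}}\,\chi_{gf},\\
		\bar 1 = [\xi]_{1_b} = \bar\xi\,\chi_{1_b}. \qedhere
	\end{gather*}
\end{proof}

\section{The Grothendieck Correspondence}\label{sec:corr}

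\subsection{Functors between presented opfibrations}

\begin{prop}\label{prop:hom}
	Let the opfibrations $\cE$ and $\cE'$ be presented by $F$ and $G$, with lifts $\chi$ and $\chi'$.
	There is an isomorphism of categories
	\[
		\OpFib(B_\V)(\cE,\cE') \cong \Fun(B,\Catv)(F,G)
	\]
	which sends a functor $k$ to the transformation $\alpha$ determined by
	\begin{equation}\label{eq:corr}
		\alpha_b = k|_{F_b}, \qquad k(\chi_f) = \alpha_f\,\chi'_f,
	\end{equation}
	and restricts $2$-cells to the fibers.
	These isomorphisms preserve identities and horizontal composition.
\end{prop}
\begin{proof}
	\emph{Relations are axioms.}
	Take any functors $\alpha_b\colon F_b \to G_b$ and any ordinary vertical arrows $\alpha_f\colon G_f\alpha_bx \to \alpha_cF_fx$, and put $\kappa_f := \alpha_f\chi'_f$.
	Substituting $\alpha$ and $\kappa$ into \eqref{R} gives the conditions
	\begin{equation}
		\kappa_f\,\alpha_b(u) = \alpha_c(F_fu)\,\kappa_f, \qquad
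		\kappa_g\,\kappa_f = \alpha_d(\theta_{g,f})\,\kappa_{gf}, \qquad
		1 = \alpha_b(\xi)\,\kappa_{1_b}.
		\tag{R$'$}\label{Rp}
	\end{equation}
	Put both sides of each into normal form, using \eqref{R} in $\cE'$. They become
	\begin{align*}
		\alpha_f\,G_f(\alpha_bu)\;\chi'_f &= \alpha_c(F_fu)\,\alpha_f\;\chi'_f,\\
		\alpha_g\,G_g(\alpha_f)\,\theta'_{g,f}\;\chi'_{gf} &= \alpha_d(\theta_{g,f})\,\alpha_{gf}\;\chi'_{gf},\\
		\xi'\;\chi'_{1_b} &= \alpha_b(\xi)\,\alpha_{1_b}\;\chi'_{1_b}.
	\end{align*}
	By (N), the conditions \eqref{Rp} are thus equivalent to \eqref{T1}--\eqref{T3}.

	\emph{$1$-cells.}
	A functor $k$ over $B_\V$ determines data $\alpha$ by \eqref{eq:corr} and (N), and applying $k$ to \eqref{R} gives \eqref{Rp}.
	Conversely, given data satisfying \eqref{Rp}, we are forced to set $kx = \alpha_bx$ and
	\[
		k(u\chi_f) := \alpha_c(u)\,\kappa_f.
	\]
	By (N) this defines $k$ on each $\cE_f(x,y)$, with values over $f$.
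	It preserves composition, by \eqref{eq:product} and \eqref{Rp}:
	\begin{align*}
		k\big((v\chi_g)(u\chi_f)\big)
		&= \alpha_d(v)\,\alpha_d(F_gu)\,\alpha_d(\theta_{g,f})\,\kappa_{gf}\\
		&= \alpha_d(v)\,\kappa_g\,\alpha_c(u)\,\kappa_f
		= k(v\chi_g)\,k(u\chi_f).
	\end{align*}
	For $u$ in $F_b$ we have $k(u) = k(u\xi\chi_{1_b}) = \alpha_b(u)\,\alpha_b(\xi)\,\kappa_{1_b} = \alpha_b(u)$.
	So $k$ also preserves identities, and it satisfies \eqref{eq:corr}.

	By (N), the opcartesian arrows of $\cE$ are the $u\chi_f$ with $u$ ordinary and invertible.
	The image $\alpha_c(u)\,\alpha_f\,\chi'_f$ of such an arrow is opcartesian exactly when $\alpha_f$ is invertible.
	Hence opfibered functors correspond bijectively to transformations.

	\emph{$2$-cells.}
	Let $k$ and $l$ correspond to $\alpha$ and $\beta$, and take ordinary vertical arrows $\gamma\colon kx \to lx$.
	By (N), this family is natural if and only if it is natural with respect to vertical arrows and the lifts $\chi_f$.
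	The first condition says that it restricts to natural transformations $\Gamma_b \colon \alpha_b \To \beta_b$.
	The second reads
	\[
		\Gamma_c\,\alpha_f\,\chi'_f = \beta_f\,\chi'_f\,\Gamma_b .
	\]
	The right side equals $\beta_f\,G_f(\Gamma_b)\,\chi'_f$, so by (N) this is \eqref{M}.

	\emph{Composition.}
	If $l \colon \cE' \to \cE''$ corresponds to $\beta$, then
	\[
		lk(\chi_f) = l(\alpha_f\chi'_f) = \beta_c(\alpha_f)\,\beta_f\,\chi''_f,
	\]
	so $lk$ corresponds to $\beta\alpha$.
	The identity functor of a presented opfibration corresponds to the identity transformation.
	Corresponding $2$-cells have the same components, and on both sides they are composed and whiskered componentwise.
\end{proof}

\subsection{The $2$-equivalence}

\begin{thm}\label{thm:main}
	Assume \textup{(A1)--(A4)}. Then $I$ and $\Gr$ extend to $2$-functors, and there are $2$-natural isomorphisms $\epsilon\colon \Gr\circ I \To 1$ and $\eta\colon 1 \To I\circ\Gr$.
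	They form a $2$-equivalence
	\[
		\OpFib(B_\V) \simeq \Fun(B,\Catv).
	\]
\end{thm}
\begin{proof}
	Applied to the presentations of Proposition \ref{prop:I}, Proposition \ref{prop:hom} makes $I$ a $2$-functor.
	Applied backwards to those of Proposition \ref{prop:Gr}, it makes $\Gr$ a $2$-functor.

	The opfibrations $\Gr I\cE$ and $\cE$ are both presented by $I\cE$.
	Let $\epsilon_\cE \colon \Gr I\cE \to \cE$ correspond to the identity of $I\cE$.
	The pseudofunctors $F$ and $I\Gr F$ both present $\Gr F$.
	Let $\eta_F \colon F \To I\Gr F$ correspond to the identity of $\Gr F$.
	Since the correspondence preserves composition and identities, exchanging source and target in these definitions gives inverses.

	For a $1$-cell or $2$-cell $t$ from $\cE$ to $\cE'$, both $\epsilon_{\cE'}\circ\Gr I(t)$ and $t\circ\epsilon_\cE$ correspond to $I(t)$, so they are equal.
	For a $1$-cell or $2$-cell $t$ from $F$ to $G$, both $\eta_G\circ t$ and $I\Gr(t)\circ\eta_F$ correspond to $\Gr(t)$, so they are equal.
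	This is $2$-naturality.
\end{proof}

\begin{rem}
	Invertibility of $\alpha_f$ was used only to recognize opfibered functors.
	The same proof therefore gives a $2$-equivalence in which the $1$-cells are all functors over $B_\V$ on one side, and all solutions of \eqref{T1}--\eqref{T3}, with $\alpha_f$ not necessarily invertible, on the other.
\end{rem}

\appendix

\section{Appendix: Arrows and morphisms of $\V$}\label{sec:app}

We suppress the associativity and unit constraints of $\V$, using Mac Lane's coherence theorem \cite[\S VII.2]{maclane}.
Composing with an ordinary arrow then leaves shapes unchanged.
A $\V$-functor acts on arrows by postcomposition.

Consider an expression built from composition, $\V$-functors, fixed ordinary arrows, and variable arrows $u_n,\dots,u_1$, each occurring once and in that order.
Every expression in this paper has this form.
These operations commute with precomposition by maps between shapes.
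So the expression equals $\Phi\circ(u_n\otimes\dots\otimes u_1)$, where the morphism $\Phi$ of $\V$ is its value when each $u_i$ is the identity map of a hom-object.
For a variable required to lie over $f$, use $\cE_f(x,y)$ in place of the hom-object.
For example, $v\,F_g(u)\,\theta_{g,f}$ denotes
\begin{align*}
	F_d(F_gy,z)\otimes F_c(F_fx,y)
	&\xrightarrow{\,1\otimes F_g\,} F_d(F_gy,z)\otimes F_d(F_gF_fx,F_gy)\\
	&\xrightarrow{\;\circ\;} F_d(F_gF_fx,z)
	\xrightarrow{\,-\circ\theta_{g,f}\,} F_d(F_{gf}x,z).
\end{align*}
Two expressions agree on all arrows if and only if their morphisms $\Phi$ agree.
In particular, the diagrams defining $\V$-categories, $\V$-functors $T$ and $\V$-natural transformations $\gamma\colon S \To T$ are the equations
\begin{gather*}
	(wv)u = w(vu), \qquad 1u = u = u1,\\
	T(vu) = T(v)\,T(u), \qquad T(1) = 1, \qquad \gamma\,S(u) = T(u)\,\gamma .
\end{gather*}
Variables are never exchanged or repeated, so no symmetry or diagonal is needed in $\V$.

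\end{document}
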